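\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ir}{\mathrm i}
\newcommand{\dr}{\mathrm d}
\newcommand{\er}{\mathrm e}
\newcommand{\sfr}{\mathsf r}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
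\renewcommand{\phi}{\varphi}

\title{Accumulation and non-accumulation of complex eigenvalues of indefinite
Sturm--Liouville operators with long-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Behrndt's conjecture that the non-real eigenvalues of
$A=\sgn(x)(-\dr^2/\dr x^2+V)$ accumulate at zero whenever the negative eigenvalues of
$-\dr^2/\dr x^2+V$ do. Our counterexample is monotone near infinity and behaves like
$-\gamma|x|^{-2/3}$, and we prove that every counterexample which is monotone and
attractive near infinity behaves in this way. We also show that the conjecture holds
generically, and extend the eigenvalue asymptotics of Levitin and Seri from the shifted
Coulomb potential to potentials with power-like tails of any order $0<\alpha<2$.
\end{abstract}

\section{Introduction}

Let $V$ be a real-valued potential satisfying
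\begin{equation}\label{eq:class}
V\in L^\infty(\bR),\qquad \lim_{x\to\pm\infty}V(x)=0,\qquad
\limsup_{x\to\pm\infty}x^2V(x)<-\frac14,
\end{equation}
and consider in $L^2(\bR)$, on the domain $H^2(\bR)$, the operators
\[
T:=-\frac{\dr^2}{\dr x^2}+V(x),\qquad A:=A_V:=\sgn(x)\,T .
\]
The operator $T$ is self-adjoint and, by Kneser's theorem, has infinitely many negative
eigenvalues. The operator $A$ is self-adjoint only with respect to the indefinite product
$[f,g]=\int_\bR f\bar g\sgn(x)\,\dr x$. The following facts about it are known, see
\cite{bkt08,kt,bpt}.

\begin{proposition}\label{prop:known}
The spectrum of $A$ is symmetric with respect to $\bR$, and its essential spectrum is
$\bR$. The non-real spectrum is a bounded set of eigenvalues whose only possible
accumulation point is $0$.
\end{proposition}

This does not say whether non-real eigenvalues exist. For certain short-range potentials
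their number is determined by the number of negative eigenvalues of $T$ \cite{bkt09}, and
the computations in \cite{bkt08} suggest a similar picture under \eqref{eq:class}.
Behrndt \cite{b13} conjectured that accumulation of the negative eigenvalues of $T$ always
forces accumulation of the non-real eigenvalues of $A$.

Karabash and Trunk \cite{kt} had constructed, by inverse spectral theory, a potential for
which non-real eigenvalues accumulate at a real point. Levitin and Seri \cite{ls} proved the
conjecture for $V=-\gamma/(1+|x|)$, also allowing different constants on the two
half-lines. Using Kummer functions, they showed that the eigenvalues approach zero along
curves $|\Im\mu|\sim\mathrm{const}\,|\Re\mu|^{3/2}$, and related them to the eigenvalues
of $T$. The general problem is recorded as open in \cite[Example 3.2]{bstt}, and we know of
no later progress on it.

In this paper we show that the conjecture is false (Theorem \ref{thm:counter}). For
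potentials which are monotone near infinity we find exactly which behaviour at infinity
permits a counterexample (Corollary \ref{cor:acc}). With no assumption beyond
\eqref{eq:class}, we prove that the conjecture is generically true
(Theorem \ref{thm:generic}). Finally, we extend the main theorem of \cite{ls} to general
potentials with power-like tails (Theorem \ref{thm:curves}).

The results are stated in Sections \ref{sec:acc} and \ref{sec:curves}. Section
\ref{sec:jost} collects facts about solutions on a half-line, and Sections
\ref{sec:pfcounter}--\ref{sec:pfcurves} contain the proofs. Two technical lemmas are proved
in the Appendices.

\section{Accumulation and non-accumulation of the eigenvalues}\label{sec:acc}

Our main result is the following counterexample.

\begin{theorem}\label{thm:counter}
For every $\gamma>0$ there is an even real potential $V$, of class $C^1$ on $[0,\infty)$,
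with
\[
V(x)=-\gamma x^{-2/3}+O(x^{-5/3}),\qquad
V'(x)=\tfrac23\gamma x^{-5/3}+O(x^{-8/3}),\qquad x\to+\infty,
\]
such that $A_V$ has no eigenvalues. In particular, $V$ satisfies \eqref{eq:class} and
$\spec(A_V)=\bR$.
\end{theorem}

To explain the role of the exponent $2/3$ we need some notation. Put $V_\pm(x):=V(\pm x)$
for $x>0$. Let $N_\pm(\lambda)$ be the number of eigenvalues below $-\lambda$ of
$-\dr^2/\dr x^2+V_\pm$ on $\bR_+$ with the Dirichlet condition. By \eqref{eq:class},
$N_\pm(\lambda)\to\infty$ as $\lambda\to0+$.

\begin{defn}
A bounded real potential $v$ on $\bR_+$ which tends to zero is
\begin{itemize}
\item of \emph{type} (M) if $v=-Q+O(x^{-2})$ as $x\to\infty$, with $Q\ge0$ bounded and
non-increasing;
\item of \emph{type} (P) if $v=-\gamma x^{-\alpha}(1+o(1))$ as $x\to\infty$, with
$\gamma>0$ and $0<\alpha<2$.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm:acc}
Let $V$ satisfy \eqref{eq:class}, and suppose that the eigenvalues of $A_V$ do not
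accumulate at zero.
\begin{itemize}
\item[{\bf (i)}] As $\lambda\to0+$, both $\lambda N_+(\lambda)$ and $\lambda N_-(\lambda)$
tend to the same limit $c\in[0,\infty)$.
\item[{\bf (ii)}] If each of $V_\pm$ is of type {\rm(M)} or {\rm(P)}, then $c>0$ and
$|x|^{2/3}V(x)\to-(\pi c)^{2/3}$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}

Lemma \ref{lem:energy} below excludes non-zero real eigenvalues in the following
situation, so we obtain

\begin{corollary}\label{cor:acc}
Let $V$ satisfy \eqref{eq:class}, and let each of $V_\pm$ be of type {\rm(M)}, or of type
{\rm(P)} with $\alpha\ge1$. Then the non-real eigenvalues of $A_V$ accumulate at zero,
except possibly when $|x|^{2/3}V(x)$ has a finite non-zero limit as $|x|\to\infty$.
\end{corollary}

The corollary applies to every $V$ in the class \eqref{eq:class} which is monotone near
$\pm\infty$, and to every $V$ in this class with $V=O(x^{-2})$. By Theorem
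\ref{thm:counter}, the exception does occur for each negative value of the limit. It is,
however, unstable.

\begin{theorem}\label{thm:generic}
Let $V$ satisfy \eqref{eq:class}, and let $\chi$ be the indicator function of $[0,1]$.
\begin{itemize}
\item[{\bf (i)}] The eigenvalues of $A_{V+t\chi}$ accumulate at zero for all $t\in\bR$
outside a set without finite accumulation points.
\item[{\bf (ii)}] The non-real eigenvalues of $A_{V+t\chi}$ accumulate at zero for all $t$
in a dense $G_\delta$ subset of $\bR$.
\end{itemize}
\end{theorem}

\section{Sharp asymptotics of the complex eigenvalues}\label{sec:curves}

Suppose now that $V$ satisfies \eqref{eq:class}, is $C^1$ for large $|x|$, and
\begin{equation}\label{eq:reg}
V_\pm'(x)=\alpha_\pm\gamma_\pm x^{-\alpha_\pm-1}
+O\big(x^{-2-\alpha_\pm(1/2+\kappa)}\big),\qquad x\to+\infty,
\end{equation}
where $\gamma_\pm>0$, $0<\alpha_\pm<2$ and $\kappa>0$. Set
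\[
\beta_\pm:=\frac1{\alpha_\pm}-\frac12,\qquad
b_\pm:=\gamma_\pm^{1/\alpha_\pm}\int_0^1\sqrt{s^{-\alpha_\pm}-1}\,\dr s,\qquad
Q_\pm(x):=\gamma_\pm x^{-\alpha_\pm}.
\]
Decreasing $\kappa$ if necessary, we assume that $\kappa<1$ and $\kappa\le\beta_\pm$. The
equation $-f''+V(\pm x)f=0$ on $\bR$ has a unique solution with
\[
f_\pm(x)=Q_\pm(x)^{-1/4}\exp\Big(\ir\int_0^x\sqrt{Q_\pm}\Big)(1+o(1)),\qquad x\to+\infty,
\]
and $\Im(f_\pm'\bar f_\pm)=1$; see Appendix \ref{app:wkb}. Hence the relation
\begin{equation}\label{eq:refl}
\sft f_+(x)=\overline{f_-(-x)}+\sfr f_-(-x)
\end{equation}
defines numbers $\sft\neq0$ and $\sfr$ with $|\sfr|^2+|\sft|^2=1$. They are the
transmission and reflection coefficients of $T$ at zero energy. We also put
$\sfr_D:=-\overline{f_-(0)}/f_-(0)$ and $\sfr_N:=-\overline{f_-'(0)}/f_-'(0)$.

\begin{theorem}\label{thm:curves}
Assume \eqref{eq:reg} and $\sfr\ne0$, and write $\beta=\beta_-$, $b=b_-$.
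\begin{itemize}
\item[{\bf (i)}] With finitely many exceptions, the eigenvalues of $A_V$ in the closed
first quadrant form a sequence $(\mu_n)_{n\ge n_0}$ with
\begin{equation}\label{eq:quant}
b\mu_n^{-\beta}=\pi n+\frac\pi4+\frac\ir2\log\sfr+O(n^{-\kappa/\beta}).
\end{equation}
In particular,
\[
\Im\mu_n=\frac{\log(1/|\sfr|)}{2b\beta}\,(\Re\mu_n)^{1+\beta}
+O\big((\Re\mu_n)^{1+\beta+\kappa}\big).
\]
\item[{\bf (ii)}] Let $-\lambda_n^\#$, $\#=D$ or $N$, be the Dirichlet or Neumann
eigenvalues of $-\dr^2/\dr x^2+V_-$ on $\bR_+$, in increasing order. After a shift of the
index, which depends on the branch of the logarithm,
\[
\mu_n=\lambda_n^\#+\frac{\ir\log(\sfr_\#/\sfr)}{2b\beta}\,(\lambda_n^\#)^{1+\beta}
+O\big((\lambda_n^\#)^{1+\beta+\kappa}\big).
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The other quadrants are covered by complex conjugation and by the unitary
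equivalence of $-A_V$ and $A_{V(-\cdot)}$.
\item[(b)] If $V$ is even, put $f=f_\pm$ and $q=\Re(f'\bar f)(0)$. Then \eqref{eq:refl}
gives $\sfr=-q/(f(0)f'(0))$, $\sfr_D/\sfr=1+\ir/q$ and $\sfr_N/\sfr=1-\ir/q$.
\item[(c)] For $V=-\gamma/(1+|x|)$ we have $\beta=\kappa=\frac12$ and $b=\pi\gamma/2$. On
$\bR_+$, the solution $f$ is a unimodular multiple of
$\sqrt{\pi(1+x)}\,H_1^{(1)}(2\sqrt{\gamma(1+x)})$. Thus
$q=\pi\sqrt\gamma\,(J_0J_1+Y_0Y_1)(2\sqrt\gamma)$, which is positive because
$(J_0^2+Y_0^2)'<0$ by Nicholson's formula. We obtain
\[
\mu_n=\lambda_n^D+\frac{2\ir}{\pi\gamma}\log\Big(1+\frac\ir q\Big)(\lambda_n^D)^{3/2}
+O\big((\lambda_n^D)^2\big)
\]
and its Neumann analogue. This is the main theorem of \cite{ls}, with the same remainder.
(The coefficients written there are the complex conjugates of ours, and describe
$\bar\mu_n$.)
\end{itemize}
\end{remark}

\section{Jost solutions and the determinant}\label{sec:jost}

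\subsection{Solutions on the half-line}

Let $v$ be real, bounded and tend to zero, and consider
\begin{equation}\label{eq:half}
-u''+vu=zu,\qquad x\in\bR_+ .
\end{equation}
We recall some Weyl theory, see \cite[Chapter 9]{teschl}. For $z\notin[0,\infty)$ there is a
square integrable (Jost) solution $\psi(x,z)$, unique up to a factor. The function
$m(z):=\psi'(0,z)/\psi(0,z)$ is meromorphic in $\bC\setminus[0,\infty)$ and real on the
negative axis. It is Herglotz, that is, it maps $\bC_+$ into $\bC_+$, and
\begin{equation}\label{eq:masym}
m(\ir y)=\ir\sqrt{\ir y}+o(1),\qquad y\to+\infty .
\end{equation}
The measures in the Herglotz representations of $m$ and of $-1/m$ are the Dirichlet and the
Neumann spectral measures of $v$.

Put $S:=(m-\ir)/(m+\ir)$, and normalise $\psi$ by $\psi(0)=1-S$, $\psi'(0)=\ir(1+S)$.
Green's formula gives
\begin{equation}\label{eq:green}
1-|S(z)|^2=\Im z\,\|\psi(\cdot,z)\|^2,\qquad z\in\bC_+ .
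\end{equation}
The function $S$ is analytic across the negative axis. It is unimodular there, its argument
is strictly increasing, and $S=1$ exactly at the Dirichlet eigenvalues. If $N(\lambda)$
counts those below $-\lambda$, a continuous branch of the argument therefore satisfies
\begin{equation}\label{eq:argS}
\arg S(-\lambda)=2\pi N(\lambda)+O(1),\qquad\lambda>0 .
\end{equation}

\begin{lemma}\label{lem:fatou}
Let $z_j\in\bC_+$ tend to $\lambda\in\bR$, and let $\|\psi(\cdot,z_j)\|$ be bounded. Then
$S(z_j)$ tends to a unimodular number depending only on $\lambda$, and $\psi(\cdot,z_j)$
converges locally to a non-trivial $L^2$ solution of \eqref{eq:half} with $z=\lambda$.
\end{lemma}

\begin{proof}
Any limit point $s$ of $S(z_j)$ is unimodular by \eqref{eq:green}. The solution with Cauchy
data $(1-s,\ir(1+s))$ is in $L^2$ by Fatou's lemma. In the limit point case this
determines $s$.
\end{proof}

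\begin{lemma}\label{lem:energy}
Let $v=-Q+W$, with $Q\ge0$ bounded and non-increasing. Let $u\neq0$ solve \eqref{eq:half}
with $z=s\ge0$, where $Q+s>0$. Then $E:=|u'|^2+(Q+s)|u|^2$ satisfies
\begin{equation}\label{eq:energy}
\Big|\log\frac{E(X)}{E(0)}\Big|\le\log\frac{Q(0)+s}{Q(X)+s}
+\int_0^X\frac{|W|}{\sqrt{Q+s}}\,\dr x .
\end{equation}
If $s>0$ and $v$ is of type {\rm(M)}, or of type {\rm(P)} with $\alpha\ge1$, then
$u\notin L^2$.
\end{lemma}

\begin{proof}
The inequality follows from $\dr E=2W\Re(u'\bar u)\,\dr x+|u|^2\,\dr Q$. For the types
listed we can take $W=o(1/x)$, so that $E(X)\ge X^{-o(1)}$. But $u\in L^2$ would imply
$u'\in L^2$ and $E\in L^1$.
\end{proof}

\subsection{The determinant}

Let $\psi_\pm,m_\pm,S_\pm$ correspond to $V_\pm$. For $z\in\bC_+$ put
\[
B(z):=\overline{S_-(-\bar z)},\qquad \Delta(z):=S_+(z)-B(z).
\]
The solution of $-u''+Vu=z\sgn(x)u$ which is square integrable on $\bR_-$ is
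$\tilde\psi(x,z):=\overline{\psi_-(-x,-\bar z)}$. Its Cauchy data at zero are
$(1-B,\ir(1+B))$. Hence, for $z\in\bC_+$,
\begin{equation}\label{eq:det}
z\text{ is an eigenvalue of }A\iff\Delta(z)=0\iff m_+(z)+m_-(-z)=0,
\end{equation}
cf.\ \cite{kt}. Note that $|\Delta|<2$.

We call a point $\lambda>0$ \emph{exceptional} if there are $z_j\to\lambda$ in $\bC_+$ with
$S_+(z_j)/B(z_j)\in[1,\infty)$. We call $\lambda<0$ exceptional if the same holds for
$B/S_+$.

\begin{lemma}\label{lem:exc}
An exceptional point is an eigenvalue of $A$. Along the sequence $z_j$ the norms of
$\psi_+$ and $\tilde\psi$ are bounded, and $S_+/B\to1$.
\end{lemma}

\begin{proof}
Let $\lambda>0$; the other case is symmetric. Near $\lambda$ the function $B$ is analytic,
and it is unimodular on $\bR$. So $0<1-|S_+(z_j)|^2\le1-|B(z_j)|^2=O(\Im z_j)$. By
\eqref{eq:green} the norms are bounded, and also $S_+/B\to1$. Lemma \ref{lem:fatou} gives
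$L^2$ solutions on the two half-lines with equal Cauchy data.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:pfcounter}

\subsection{An exactly solvable problem}

We start from the indefinite equation
\begin{equation}\label{eq:airy}
-u''(t)-u(t)=z\,t\,u(t).
\end{equation}
For $z\notin[0,\infty)$, its solution decaying at $+\infty$ is
$u(t,z)=\Ai\big((-z)^{1/3}(t+1/z)\big)$, with the principal branch. By Green's formula,
\[
m_*(z):=\frac{u'(0,z)}{u(0,z)}=(-z)^{1/3}\,\frac{\Ai'}{\Ai}\big(-(-z)^{-2/3}\big)
\]
is a Herglotz function. The zeros of $\Ai$ are less than $-2.3$, so the poles of $m_*$ lie
in $(-\frac13,0)$.

For $z\in\bC_+$ and $\zeta=(-z)^{1/3}(t+1/z)$ we have $u(t,z)=\Ai(\zeta)$ and
$u(-t,-z)=\Ai(\er^{-2\pi\ir/3}\zeta)$. These two solutions of \eqref{eq:airy} are linearly
independent. Therefore
\begin{equation}\label{eq:Dstar}
D_*(z):=m_*(z)+m_*(-z)\ne0\qquad\text{for all }z\in\bC_+ .
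\end{equation}

The Liouville transformation of \eqref{eq:airy} has the potential
$-\gamma_0|x|^{-2/3}-\frac5{36}x^{-2}$, where $\gamma_0:=(2/3)^{2/3}$. (The solvability of
such potentials is classical, cf.\ \cite{still}.) Our task is to remove the singularity at
the origin without losing \eqref{eq:Dstar}. As in \cite{kt}, we construct the potential
from its spectral measure, but here we must also control its behaviour at infinity.

Let $\cC$ be the class of real $v\in C^1[0,\infty)$ with $v\to0$ and
$v'=\frac23\gamma_0x^{-5/3}+O(x^{-8/3})$ at infinity. Call a positive function
$g\in C^\infty(\bR)$ \emph{admissible} if for large $|\lambda|$ it coincides with a function
which is analytic at $\infty$ and equals $1+O(\lambda^{-2})$. The next lemma is proved in
Appendix \ref{app:gl}.

\begin{lemma}\label{lem:gl}
Let $g$ be admissible. If $\rho$ is the Dirichlet spectral measure of a potential in $\cC$,
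then so is $g\rho$. The same is true for Neumann spectral measures, provided that
$\int(g-1)\,\dr\rho=0$.
\end{lemma}

We shall use two standard properties of a Herglotz function. Its argument is the Poisson
integral of its boundary values. Multiplying it by a function which is analytic and real on
an interval multiplies its measure on that interval by the same function.

\subsection{A regular potential with the correct Weyl function near zero}

On $t\ge1$, the substitution $t=(1+\frac32x)^{2/3}$, $\psi=t^{1/4}u$ turns \eqref{eq:airy}
into \eqref{eq:half} with the potential $v_0=-t^{-1}-\frac5{16}t^{-3}\in\cC$. Its Weyl
function is
\[
m_0(z)=\frac{u'(1,z)}{u(1,z)}+\frac14 .
\]
By the asymptotics of $\Ai$, we have $m_0\sim\ir\sqrt z$ as $z\to\infty$, uniformly in
$\overline{\bC_+}$. For $\lambda>0$ the solution $u(\cdot,\lambda+\ir0)$ and its conjugate
are linearly independent. So $m_*$ and $m_0$ are smooth up to $(0,\infty)$ and have positive
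imaginary parts there.

Let $\theta,\phi$ be the solutions of \eqref{eq:airy} with Cauchy data $(1,0)$ and $(0,1)$
at $t=0$. In what follows they are evaluated at $t=1$. Put $\ell:=\phi'/\phi+\frac14$.
Green's formula shows that $1/\ell$ is Herglotz. For real $z\le1$ we have
$1+zt\le2<\pi^2/4$ on $[0,1]$, so $\phi,\phi'>0$ by Sturm comparison. Thus $\ell$ is
analytic and positive on $(-\infty,1]$. Consider the Herglotz functions
\[
n_0:=-1/m_0,\qquad \tilde n:=n_0+1/\ell .
\]
Since $u$ is proportional to $\theta+m_*\phi$, we have
$m_0-\ell=-1/(\phi(\theta+m_*\phi))$, and hence
\begin{equation}\label{eq:ntilde}
-1/\tilde n=\ell^2\phi\,(\theta+m_*\phi)-\ell .
\end{equation}

Choose $\xi:\bR\to[0,\pi]$ such that
\begin{itemize}
\item $\xi=\arg\tilde n$ on $(-\infty,\frac12]$, and $\xi=\arg n_0$ near $+\infty$;
\item on $(0,\infty)$ the function $\xi$ is smooth and takes values in $(0,\pi)$;
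\item $\int_\bR(\xi-\arg n_0)\,\dr\lambda=0$.
\end{itemize}
The integrand has compact support, because $n_0$ and $\tilde n$ are positive near
$-\infty$. The last condition can be met because $\arg n_0\to\pi/2$ at $+\infty$. Define
\[
n_1(z):=n_0(z)\exp\Big(\frac1\pi\int_\bR
\frac{\xi(\lambda)-\arg n_0(\lambda)}{\lambda-z}\,\dr\lambda\Big).
\]
The argument of $n_1$ is the Poisson integral of $\xi$. So $n_1$ is Herglotz, and it is
smooth up to $(0,\infty)$ with $\Im n_1>0$ there. By reflection, $h_1:=n_1/\tilde n$ is
analytic and positive on $(-\infty,\frac12)$. Also $n_1/n_0$ is analytic at $\infty$ and
equals $1+O(z^{-2})$.

Let $\rho_0$ be the measure of $n_0$. Then the measure of $n_1$ is $g_1\rho_0$, where
$g_1=h_1$ on $(-\infty,\frac12)$ and $g_1=\Im n_1/\Im n_0$ on $(0,\infty)$. Near $+\infty$
we have $g_1=n_1/n_0$, so $g_1$ becomes admissible after a modification to the left of the
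support of $\rho_0$. The function $n_1-n_0$ is the Cauchy transform of the finite measure
$(g_1-1)\rho_0$ plus an affine function, and it is $O(|z|^{-5/2})$. Hence
$\int(g_1-1)\,\dr\rho_0=0$.

By Lemma \ref{lem:gl} and \eqref{eq:masym}, $m_1:=-1/n_1$ is the Weyl function of some
$v_1\in\cC$. By \eqref{eq:ntilde},
\begin{equation}\label{eq:m1}
m_1=a_1m_*+a_0,\qquad
a_0,a_1\text{ analytic and real on }(-\infty,\tfrac12),\quad a_1>0 .
\end{equation}
Moreover, $m_1$ is smooth up to $(0,\infty)$ with $\Im m_1>0$ there, and
$m_1\sim\ir\sqrt z$ at infinity, uniformly in $\overline{\bC_+}$.

\subsection{Removing the eigenvalues}

Put $D_1(z):=m_1(z)+m_1(-z)$. On $(\frac13,\infty)$ the boundary values of $D_*$ and $D_1$
are smooth and have arguments in $(0,\pi)$. Take a smooth $\chi_1:\bR_+\to[0,1]$ which
vanishes on $(0,1]$ and equals $1$ on $[2,\infty)$. Extend $\chi_1(\arg D_1-\arg D_*)$ to an
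odd function on $\bR$, and let $h$ be a zero-free analytic function in $\bC_+$ whose
argument is the Poisson integral of this odd function.

The function $h$ is unique up to a positive factor and smooth up to $\bR$. It satisfies
$h(-\bar z)=\overline{h(z)}$, and it is analytic, positive and even on $(-1,1)$. Set
\[
D:=hD_* .
\]
By \eqref{eq:Dstar}, $D$ has no zeros in $\bC_+$. On $(\frac13,\infty)$ we have
$\arg D=(1-\chi_1)\arg D_*+\chi_1\arg D_1\in(0,\pi)$.

As $z\to\infty$ in $\overline{\bC_+}$, the functions $-D_*$ and $-D_1$ are asymptotic to
positive multiples of $(-\ir z)^{1/3}$ and $(-\ir z)^{1/2}$. Since $|\arg h|<\pi$, a branch
of $\arg(D/D_1)$ has modulus less than $2\pi$ for large $|z|$. It vanishes on both real
rays, because $D/D_1>0$ there. By reflection, $\log(D/D_1)$ extends to an even analytic
function with bounded imaginary part in a punctured neighbourhood of $\infty$. The
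singularity is removable, and we normalise $h$ so that
\begin{equation}\label{eq:DD1}
D/D_1=1+O(z^{-2}).
\end{equation}

Define $g:=h/a_1$ on $[-\frac12,\frac12)$ and $g:=\Im D/\Im m_1$ on $(\frac13,\infty)$. By
\eqref{eq:m1} the two definitions agree on the overlap. Near $+\infty$ we have $g=D/D_1$, so
$g$ extends to an admissible function. The measure $\rho_1$ of $m_1$ is supported in
$(-\frac13,\infty)$. By Lemma \ref{lem:gl}, $g\rho_1$ is the measure of the Weyl function
$m$ of some $v\in\cC$. We claim that
\[
\mathcal E(z):=m(z)+m(-z)-D(z)
\]
vanishes identically.

On $(-\frac12,\frac12)$ the measure of $m$ is $h$ times that of $m_*$. So $m-hm_*$ is
analytic and real there, and so is $\mathcal E(z)=(m-hm_*)(z)+(m-hm_*)(-z)$. On
$(\frac13,\infty)$ the function $\mathcal E$ is continuous up to the axis, and
$\Im\mathcal E=g\Im m_1-\Im D=0$. By symmetry, $\mathcal E$ is continuous and real on
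$(-\infty,-\frac13)$ too. Thus $\mathcal E$ is entire.

For large $|z|$ we have $|\mathcal E(z)|\le C|z|^2/|\Im z|$. The maximum principle for
$(z^2-R^2)\mathcal E(z)$ in $|z|\le R$ shows that $\mathcal E$ is a polynomial. By
\eqref{eq:masym}, applied to $m$ and $m_1$, and by \eqref{eq:DD1},
$\mathcal E(\ir y)\to0$ as $y\to\infty$. This proves the claim.

Let $V(x):=v(|x|)$. Since $m(z)+m(-z)=D(z)\ne0$ in $\bC_+$, the operator $A_V$ has no
non-real eigenvalues, by \eqref{eq:det}. The potential $v$ is of type (M), so Lemma
\ref{lem:energy} excludes non-zero real eigenvalues. For $s=0$ use \eqref{eq:energy} with
$Q=\gamma_0(1+x)^{-2/3}$ and $W=O(x^{-5/3})$. It gives $E\ge C^{-1}Q\notin L^1$, so zero is
not an eigenvalue either. Finally, the scaling $V\mapsto k^2V(k\,\cdot)$ replaces
$\gamma_0$ by $k^{4/3}\gamma_0$. \qed

\section{Proofs of the accumulation results}\label{sec:pfacc}

\subsection{A determinant without zeros}

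For a half-line potential put
\[
L(s):=-\log\big(1-|S(s+\ir0)|^2\big),\quad
\Lambda(y):=\int_0^{1/4}\frac{y\,L(s)}{s^2+y^2}\,\dr s,\quad
I(y):=\int_y^1\frac{N(s)}s\,\dr s,
\]
where the value $+\infty$ is allowed. Under \eqref{eq:class},
$I_\pm(y)/\log(1/y)\to\infty$ as $y\to0$. The facts about Hardy spaces used below can be
found in \cite[Chapters II and III]{garnett}.

\begin{proposition}\label{prop:main}
Let $V$ satisfy \eqref{eq:class}. Suppose that some punctured disc about $0$ contains
neither non-real eigenvalues of $A$ nor exceptional points. Then
\begin{itemize}
\item[{\rm(a)}] $\lambda N_+(\lambda)$ and $\lambda N_-(\lambda)$ have a common limit
$c\in[0,\infty)$ as $\lambda\to0+$;
\item[{\rm(b)}] $-\log|\Delta(\ir y)|\ge C^{-1}(I_+(y)+I_-(y))$ for small $y>0$;
\item[{\rm(c)}] if $c=0$, then $-\log|\Delta(\ir y)|\le C(1+\Lambda_+(y)+\Lambda_-(y))$ for
small $y>0$.
\end{itemize}
\end{proposition}

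\begin{proof}
Let the disc have radius $2\delta\le\frac12$. In its upper half the function
\[
F:=\arg\Delta+\ir\log(2/|\Delta|)
\]
is analytic, and $\Im F>0$. Each $\lambda\in(0,2\delta)$ is the centre of an upper half-disc
in which $B\ne0$ and $1-S_+/B\notin(-\infty,0]$. The union of these half-discs is simply
connected, and $\Delta=-B(1-S_+/B)$. So $\arg\Delta-\arg B$ is bounded on the union. On the
negative side we argue in the same way with $\Delta=S_+(1-B/S_+)$. By \eqref{eq:argS}, all
limit values of $\Re F$ at real points satisfy
\begin{equation}\label{eq:ReF}
\Re F(\pm\lambda)=\mp2\pi N_\mp(\lambda)+O(1),\qquad\text{uniformly in }0<\lambda<2\delta .
\end{equation}

The map $w=z/(1+z^2/\delta^2)$ takes $\{z\in\bC_+:|z|<\delta\}$ conformally onto $\bC_+$.
It preserves the imaginary axis, and $w=z+O(z^3)$. The function $\tilde F(w):=F(z)$ is
Herglotz and bounded near $\infty$. Its real part is bounded outside every neighbourhood of
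$0$. By M.~Riesz's theorem, its measure $\sigma$ is therefore absolutely continuous, apart
from a possible atom of mass $\sigma_0\ge0$ at $0$.

(a) For $\eta>0$ write
\[
\tilde F(w)=-\frac{\sigma_0}w+\int_{0<|s|<\eta}\frac{\dr\sigma(s)}{s-w}
+(\text{a function analytic near }0).
\]
By Kolmogorov's weak type inequality, the set of real $w$ where the integral exceeds
$\tau/r$ in modulus has measure at most $Cr\tau^{-1}\sigma(\{0<|s|<\eta\})$. Let $r\to0$ and
then $\eta\to0$. We find that $r\tilde F(rs)\to-\sigma_0/s$ in measure on bounded intervals.
By \eqref{eq:ReF}, $2\pi rN_\pm(rs)\to\sigma_0/s$ in measure on $(0,2)$. These functions are
monotone in $s$, so they converge at $s=1$. Thus (a) holds with $c=\sigma_0/2\pi$.

(b) The function $w\tilde F(w)/(w+\ir)^3$ is in the Smirnov class. Its boundary values are
integrable by (a) and \eqref{eq:ReF}, so it is in $H^1(\bC_+)$. Cauchy's formula gives
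\[
\Im\tilde F(\ir y)=\Im\tilde F(\ir)
-\frac{1-y^2}\pi\int_\bR\frac{s\,\Re\tilde F(s)}{(s^2+y^2)(s^2+1)}\,\dr s .
\]
By \eqref{eq:ReF}, the right-hand side is at least $C^{-1}(I_++I_-)-C\log(1/y)$. The last
term can be absorbed.

(c) If $\sigma_0=0$, then $\Im\tilde F$ is the Poisson integral of its boundary values. It
remains to note that $|\Delta(\pm s)|\ge1-|S_\pm(s)|\ge\frac12\er^{-L_\pm(s)}$ for almost
every $s>0$.
\end{proof}

\subsection{Estimates for the self-adjoint problems}

For a potential of type (P) we write $\beta=\frac1\alpha-\frac12$, so that $\beta<1$ exactly
when $\alpha>\frac23$. The proof of the next lemma is a low-energy version of the argument
of Deift and Killip \cite{dk}.

\begin{lemma}\label{lem:L}
If $v$ is of type {\rm(M)}, then $\Lambda(y)=O(\log(1/y))$ as $y\to0$. If $v$ is of type
{\rm(P)} with $\alpha>\frac23$, then $\Lambda(y)=o(y^{-\beta})$.
\end{lemma}

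\begin{proof}
By summation over dyadic intervals, it suffices to show that $\int_r^{2r}L$ is finite for
$r\le\frac14$, and is $O(r\log(1/r))$, respectively $o(r^{1-\beta})$.

Let $S^R$ and $L^R$ correspond to $v\mathbf 1_{[0,R]}$. As $R\to\infty$, $S^R\to S$ in
$\bC_+$, so the boundary values converge weak-$*$. The function $-\log(1-|\cdot|^2)$ is
convex, and hence $\int_r^{2r}L\le\liminf\int_r^{2r}L^R$. Let $s=k^2\in[r,2r]$, $k>0$, and
let $u$ be the solution for the truncated potential which equals $\er^{\ir kx}$ for
$x\ge R$. With $E$ as in Lemma \ref{lem:energy},
\[
\exp L^R(s)=\frac{|u'(0)+\ir u(0)|^2}{4k}\le Cs^{-3/2}E(0).
\]

For type (M), replace $Q$ by $Q+(1+x)^{-2}$. Then the right-hand side of \eqref{eq:energy}
is $O(\log(1/s))$, uniformly in $X$. As $E(R)\le C$, we get $L^R(s)\le C\log(1/s)$.

For type (P), take $Q=\gamma(1+x)^{-\alpha}$ and $X=Mr^{-1/\alpha}<R$, with $M$ fixed. The
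right-hand side of \eqref{eq:energy} is $O(\log(1/r))+o(X^{1-\alpha/2})=o(r^{-\beta})$. Let
$1/a(k)$ be the transmission coefficient of the potential $v\mathbf 1_{[X,R]}$ on $\bR$.
Then $E(X)\le C|a(k)|^2$, so $L^R(s)\le2\log|a(k)|+o(r^{-\beta})$, uniformly in $R$. We have
$|a|\ge1$, and the Faddeev--Zakharov trace formula implies (see \cite{dk})
\[
\int_\bR k^2\log|a(k)|\,\dr k\le\frac\pi8\int_X^Rv^2\,\dr x\le CX^{1-2\alpha}.
\]
Therefore
\[
\int_r^{2r}L^R\le Cr^{-1/2}X^{1-2\alpha}+o(r^{1-\beta})
=\big(CM^{1-2\alpha}+o(1)\big)r^{1-\beta}.
\]
As $M$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:taub}
Let $v$ be of type {\rm(M)} or {\rm(P)}, and let $\lambda N(\lambda)\to c\in(0,\infty)$ as
$\lambda\to0+$. Then $x^{2/3}v(x)\to-(\pi c)^{2/3}$.
\end{lemma}

\begin{proof}
In both cases $v=-Q(1+o(1))+O(x^{-2})$, where $Q$ is bounded and decreases to zero. Put
$\Phi(\lambda):=\frac1\pi\int_0^\infty\sqrt{(Q-\lambda)_+}\,\dr x$.

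Fix a small $\eta>0$. If $M$ is large and $\lambda$ is small, then
$|v+Q|\le\eta(Q+\lambda)$ for $x\ge M\lambda^{-1/2}$. The interval $[0,M\lambda^{-1/2}]$
contributes $O(\lambda^{-1/2})$ both to $N$ and to $\Phi$. Cut the rest of $\bR_+$ into a
half-line on which $Q\le\lambda/2$, and $O(\log(1/\lambda))$ intervals on each of which $Q$
varies by a factor at most $1+\eta$. As $\eta$ is arbitrary, Dirichlet--Neumann bracketing
gives, for every $\vartheta>1$,
\[
\vartheta^{-1}\Phi(\vartheta\lambda)-C_\vartheta\lambda^{-1/2}\le N(\lambda)
\le\vartheta\,\Phi(\lambda/\vartheta)+C_\vartheta\lambda^{-1/2}.
\]
Hence $\lambda\Phi(\lambda)\to c$. By Fubini's theorem, as $\mu\to0+$,
\[
\int_\mu^\infty|\{Q>s\}|\,\dr s=\int_0^\infty(Q-\mu)_+\,\dr x
=2\int_\mu^\infty\frac{\Phi(\lambda)\,\dr\lambda}{\sqrt{\lambda-\mu}}\sim2\pi c\,\mu^{-1/2}.
\]
The first integrand is monotone, so this relation may be differentiated:
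$|\{Q>s\}|\sim\pi c\,s^{-3/2}$. Equivalently, $Q(x)\sim(\pi c/x)^{2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:acc}}

By Lemma \ref{lem:exc}, Proposition \ref{prop:main} applies, and its part (a) is statement
(i).

In the setting of (ii), suppose that $c=0$. A potential of type (P) is less than $-2\lambda$
on an interval of length $C^{-1}\lambda^{-1/\alpha}$, so $N(\lambda)\ge C^{-1}\lambda^{-\beta}$
for small $\lambda$. For such a potential $c=0$ forces $\beta<1$, and
$I(y)\ge C^{-1}y^{-\beta}$. Lemma \ref{lem:L} now shows that $\Lambda_\pm=o(I_\pm)$ for
either type. This contradicts parts (b) and (c) of Proposition \ref{prop:main}. So $c>0$,
and Lemma \ref{lem:taub}, applied to $V_+$ and $V_-$, completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:generic}}

Let $S_1$ be the function $S$ of the half-line potential $V(1+\cdot)$. Neither $S_1$ nor $B$
depends on $t$. The function $S_+$ of $V+t\chi$ is $\cM(t,z,S_1(z))$, where $\cM(t,z,\cdot)$
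is the M\"obius map obtained by solving $-u''+(V+t)u=zu$ from $x=1$ to $x=0$. Its
coefficients are entire in $(t,z)$, and for real $t,z$ it is an automorphism of the unit
disc.

(i) Let $\mathcal T$ be the set of real $t$ for which $V+t\chi$ satisfies the hypothesis of
Proposition \ref{prop:main}. Choose $y_j\to0+$ such that $B(\ir y_j)$ and $S_1(\ir y_j)$
converge, say to $s_0$ and $s_1$. For $t\in\mathcal T$, Proposition \ref{prop:main}(b) gives
$\cM(t,0,s_1)=s_0$. So $-t$ is an eigenvalue of $-\dr^2/\dr x^2+V$ on $(0,1)$, with fixed,
possibly complex, separated boundary conditions. This operator is sectorial with compact
resolvent, so $\mathcal T$ has no finite accumulation points. Lemma \ref{lem:exc} now gives
(i).

(ii) Let $\mathcal O_\delta$ be the set of real $t$ for which $A_{V+t\chi}$ has a non-real
eigenvalue in $|z|<\delta$. It is open by Hurwitz's theorem. By Baire's theorem and (i), it
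suffices to show that every $t_0\notin\mathcal T\cup\mathcal O_\delta$ lies in the closure
of $\mathcal O_\delta$.

From now on $S_+$ and $\psi_+$ refer to $V+t_0\chi$. This potential has an exceptional point
$\lambda$ with $0<|\lambda|<\delta$, and a corresponding sequence $z_j$. Put
\[
\nu(z):=\|\psi_+(\cdot,z)\|^2_{L^2(\bR_+)}+\|\tilde\psi(\cdot,z)\|^2_{L^2(\bR_-)},
\]
and fix a large $M>\sup_j\nu(z_j)$. By Lemmas \ref{lem:fatou} and \ref{lem:exc}, as
$z\to\lambda$ within $\{\nu\le M\}$, the values $B(z)$ and $S_1(z)$ have unimodular limits.
We again call them $s_0$ and $s_1$; they satisfy $\cM(t_0,\lambda,s_1)=s_0$.

For complex $t$ near $t_0$, Green's formula gives
$1-|\cM(t,\lambda,s_1)|^2=-\Im t\int_0^1|u|^2$, where $u$ is the corresponding normalised
solution. Hence
\begin{equation}\label{eq:dM}
\partial_t\log\cM(t_0,\lambda,s_1)=-\ir\omega,\qquad\omega>0 .
\end{equation}
Let $U\subset\bC_+$ be a small half-disc centred at $\lambda$. By the implicit function
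theorem, the equation $\cM(t,z,S_1(z))=B(z)$ has a complex solution $t(z)$ which is
continuous on $U\cap\{\nu\le M\}$ and tends to $t_0$ as $z\to\lambda$. Then $z$ is an
eigenvalue of $A_{V+t(z)\chi}$. Its eigenfunction $\Psi$ equals $\tilde\psi$ on $\bR_-$ and
a multiple $(1+o(1))\psi_+$ on $[1,\infty)$, and
\begin{equation}\label{eq:Imt}
\Im t(z)\int_0^1|\Psi|^2\,\dr x=\Im z\;[\Psi,\Psi].
\end{equation}

Let $\lambda>0$. Then $\|\tilde\psi\|$ is bounded near $\lambda$, independently of $M$. By
\eqref{eq:Imt}, $\Im t(z)>0$ on $U\cap\{\nu=M\}$ if $M$ is large and $U$ is small. On the
other hand, $S_+(z_j)/B(z_j)=1+\epsilon_j$ with $\epsilon_j\to0$, and $\epsilon_j>0$ for
large $j$ because $t_0\notin\mathcal O_\delta$. By \eqref{eq:dM},
$t(z_j)-t_0=-\ir\epsilon_j(1+o(1))/\omega$. So $\Im t(z_j)<0$ for large $j$.

The function $\nu$ is unbounded on $U$. Otherwise, by \eqref{eq:green} and reflection,
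$m_+$ would be meromorphic and real near $\lambda$, which is impossible in the essential
spectrum. Follow a segment in $U$ from $z_j$ to a point with $\nu>M$, and stop when $\nu$
first equals $M$. On the way $\Im t(z)$ changes sign, so $t(z)$ is real for some $z\in U$.
This $t(z)$ belongs to $\mathcal O_\delta$, and it is arbitrarily close to $t_0$ when $U$ is
small.

For $\lambda<0$ the roles of $\psi_+$ and $\tilde\psi$ are exchanged, both signs of $\Im t$
are reversed, and the conclusion is the same. \qed

\section{Proof of the asymptotic results}\label{sec:pfcurves}

Let $v$ be one of $V_\pm$ in \eqref{eq:reg}, and drop the subscripts. Define $\sfs(z)$ by
requiring that the Cauchy data of $\psi(\cdot,z)$ at $0$ be proportional to those of
$f+\sfs(z)\bar f$. Since $\Im(f'\bar f)=1$, the function $\sfs$ is obtained from $S$ by an
automorphism of the unit disc. The next lemma is proved in Appendix \ref{app:wkb}.

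\begin{lemma}\label{lem:wkb}
For every sufficiently small $\delta>0$, as $z\to0$,
\[
\sfs(z)=\begin{cases}
O(|z|^\kappa), & 0<\arg z\le\pi-\delta,\\
-\ir\exp\big(2\ir b(-z)^{-\beta}\big)+O(|z|^\kappa), & \pi-\delta\le\arg z\le\pi .
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Both $V_\pm$ are of type (M), so there are no non-zero real eigenvalues. By Proposition
\ref{prop:known}, it suffices to consider small $\mu\in\bC_+$ with $\Re\mu\ge0$. By
\eqref{eq:refl}, such a $\mu$ is an eigenvalue if and only if
\[
\overline{\sfs_-(-\bar\mu)}
=\frac{\sfr\bar\sft+\sft\,\sfs_+(\mu)}{\bar\sft+\bar\sfr\sft\,\sfs_+(\mu)} .
\]
By Lemma \ref{lem:wkb}, the right-hand side is $\sfr+O(|\mu|^\kappa)$. As $\sfr\ne0$, there
are no small roots with $\arg\mu\ge\delta$. For $0<\arg\mu<\delta$, in the variable
$\omega=b\mu^{-\beta}$, the equation reads
\[
\ir\er^{-2\ir\omega}=\sfr+O(|\omega|^{-\kappa/\beta}),\qquad-\beta\delta<\arg\omega<0,
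\]
with an analytic remainder. Without the remainder, the roots are
$\pi n+\frac\pi4+\frac\ir2\log\sfr$. They lie at a fixed distance below the real axis, since
$0<|\sfr|<1$. Every large root of the full equation is within $O(n^{-\kappa/\beta})$ of one
of these points, and by Rouch\'e's theorem there is exactly one near each. This proves (i).

The numbers $\lambda_n^\#$ are the positive roots of $\overline{\sfs_-(-\lambda)}=\sfr_\#$.
A continuous branch of the argument of the left-hand side is strictly monotone and equals
$\frac\pi2-2b\lambda^{-\beta}+O(\lambda^\kappa)$. So, after a shift of the index,
$\lambda_n^\#$ satisfies \eqref{eq:quant} with $\sfr_\#$ in place of $\sfr$. Subtracting the
two relations, and using $\kappa\le\beta$, we obtain (ii).
\end{proof}

\section{Further remarks}

The potential of Theorem \ref{thm:counter} satisfies \eqref{eq:reg} with
$\alpha_\pm=\frac23$ and $\kappa=\frac12$. Hence it has $\sfr=0$, and the hypothesis
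$\sfr\neq0$ cannot be dropped from Theorem \ref{thm:curves}. If \eqref{eq:reg} holds with
$\sfr=0$, Corollary \ref{cor:acc} still gives infinitely many non-real eigenvalues, unless
$\alpha_\pm=\frac23$ and $\gamma_+=\gamma_-$. We have not located them.

Two questions remain open. For type (P) with $\alpha<1$, embedded eigenvalues are not
excluded, and we do not know whether the eigenvalues given by Theorem \ref{thm:acc} can all
be real. Nor do we know whether $c=0$ can occur in Theorem \ref{thm:acc}(i) for strongly
oscillating potentials, which are of neither type.

\appendix

\section{The Gelfand--Levitan equation on a long-range background}\label{app:gl}

We prove Lemma \ref{lem:gl}. The algebra is that of the classical Gelfand--Levitan method
\cite{levitan}; what we add is the estimate at infinity. Let $H$ be the Dirichlet or Neumann
operator with a potential $v_0\in\cC$ and spectral measure $\rho$. Let $G(x,y;z)$ be its
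Green function.

Write $\partial:=\partial_x+\partial_y$. Let $\cK^p$ be the class of kernels which are
$O\big((1+x)^{-p}(1+|x-y|)^{-n}\big)$ for every $n$. For kernels depending on $z$ in a
bounded set, the constants may grow like powers of $1/|\Im z|$. The composition of kernels
from $\cK^p$ and $\cK^q$ lies in $\cK^{p+q}$.

\paragraph{The Green function.}
The Combes--Thomas estimate \cite{ct} and the differential equation show that, for bounded
$z$ and $x\ne y$, the functions $G,G_x,G_y,G_{xy}$ are
$O\big(|\Im z|^{-1}\er^{-|\Im z||x-y|/C}\big)$. So they belong to $\cK^0$.

Put $u(s)=G(x,s)$, $w(s)=G(s,y)$ and $\mathcal B:=u'w'+(z-v_0)uw$. Then
$\mathcal B'=-v_0'uw$, apart from the jumps $-G_x(x,y)$ at $s=x$ and $-G_y(x,y)$ at $s=y$.
Therefore
\[
\partial G(x,y)=\mathcal B(0)-\int_0^\infty v_0'\,uw\,\dr s .
\]
The term $\mathcal B(0)$ and its first derivatives in $x,y$ lie in every $\cK^p$. Hence
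$\partial G\in\cK^{5/3}$. Let $U(s):=-\gamma_0(1+s)^{-2/3}$. Apply $\partial$ again, using
$\partial_xu=(\partial G)(x,s)-u'$ and $\partial_yw=(\partial G)(s,y)-w'$. After an
integration by parts,
\begin{align*}
\partial^2G={}&\partial\mathcal B(0)-(U'uw)(0)
-\int_0^\infty v_0'\,\big((\partial G)(x,s)\,w+u\,(\partial G)(s,y)\big)\,\dr s\\
&+\int_0^\infty\big((v_0'-U')(uw)'-U''uw\big)\,\dr s .
\end{align*}
Both $v_0'-U'$ and $U''$ are $O((1+s)^{-8/3})$, so $\partial^2G\in\cK^{8/3}$.

\paragraph{The kernel of $g(H)-1$.}
Take an almost analytic extension of $g$ which is analytic outside a compact set. The
Helffer--Sj\"ostrand formula \cite[Chapter 8]{ds} gives
$g(\lambda)-1=\int_\bC(\lambda-z)^{-1}\dr\tau(z)$, where $\tau$ has a compactly supported
density which is $O(|\Im z|^n)$ for every $n$. Since $g-1=O(\lambda^{-2})$, we have
$\int\dr\tau=0$. The operator $g(H)-1$ thus has the real symmetric kernel
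$\Gamma=\int G\,\dr\tau$, and
\[
\Gamma,\Gamma_x,\Gamma_y\in\cK^0,\qquad\partial\Gamma\in\cK^{5/3},\qquad
\partial^2\Gamma\in\cK^{8/3}.
\]
The jumps across the diagonal of the derivatives of $G$ up to order two do not depend on
$z$. Hence $\Gamma\in C^2$. It satisfies the boundary condition in each variable, and
$\Gamma_{xx}-v_0(x)\Gamma=\Gamma_{yy}-v_0(y)\Gamma$.

\paragraph{The integral equation.}
Write $(K\circ\Gamma)(x,y):=\int_0^xK(x,s)\Gamma(s,y)\,\dr s$. Since
$1+\Gamma\ge\inf g>0$ on every $L^2(0,x)$, the equation
\begin{equation}\label{eq:GL}
K+K\circ\Gamma=-\Gamma,\qquad0\le y\le x,
\end{equation}
has a unique solution, and it is $C^2$.

More generally, if $k+k\circ\Gamma\in\cK^p$, then $k\in\cK^p$. To see this, conjugate
$\Gamma$ on $L^2(0,x)$ by the weight $(1+\epsilon(x-y))^n$. By Schur's test this changes it
by $O(\epsilon)$ in norm, uniformly in $x$. For small $\epsilon$ we get a weighted $L^2$
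bound for $k(x,\cdot)$, and the equation turns it into the required pointwise bound.

In particular $K\in\cK^0$, and then $K_y\in\cK^0$ by \eqref{eq:GL}. Now use the identity
\[
\partial(K\circ\Gamma)=\partial K\circ\Gamma+K\circ\partial\Gamma+K(x,0)\Gamma(0,y).
\]
Applying $\partial$ to \eqref{eq:GL} gives $\partial K\in\cK^{5/3}$, and so $K_x\in\cK^0$.
Applying it once more gives
\[
\partial^2K+\partial^2K\circ\Gamma
=-\partial^2\Gamma-2\,\partial K\circ\partial\Gamma-K\circ\partial^2\Gamma+\dots,
\]
where the dots stand for terms evaluated at $s=0$, which lie in every $\cK^p$. Hence
$\partial^2K\in\cK^{8/3}$, and
\[
v(x):=v_0(x)+2\frac{\dr}{\dr x}K(x,x)\in\cC .
\]

\paragraph{The spectral measure of $v$.}
Apply $\partial_x^2-v(x)-\partial_y^2+v_0(y)$ to \eqref{eq:GL} and integrate by parts. We
find that $K_{xx}-v(x)K-K_{yy}+v_0(y)K$ solves the homogeneous equation, so it vanishes.
Consequently, if $\phi_0(x,z)$ is the solution for $v_0$ with Cauchy data $(0,1)$ (Dirichlet)
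or $(1,0)$ (Neumann), then
\[
\phi(x,z):=\phi_0(x,z)+\int_0^xK(x,y)\phi_0(y,z)\,\dr y
\]
solves \eqref{eq:half} with the potential $v$. It has the same Cauchy data; in the Neumann
case this is because $K(0,0)=-\Gamma(0,0)=-\int(g-1)\,\dr\rho=0$.

By \eqref{eq:GL}, the self-adjoint operator $(1+K)(1+\Gamma)(1+K^*)-1$ on $L^2(0,R)$ has a
triangular kernel, so it is zero. For compactly supported $\varpi\in L^2(\bR_+)$ this says
that
\[
\int_\bR\Big|\int_0^\infty\varpi(x)\phi(x,\lambda)\,\dr x\Big|^2g(\lambda)\,\dr\rho(\lambda)
=\|\varpi\|^2 .
\]
In the limit point case, the spectral measure is the only measure with this property. \qed

\section{Uniform asymptotics of the Jost solutions}\label{app:wkb}

We prove Lemma \ref{lem:wkb} by the Liouville--Green and Langer methods
\cite[Chapters 6 and 11]{olver}; see \cite{yafaev} for related low-energy estimates. By
continuity we may assume $z\in\bC_+$.

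Put $\epsilon:=\alpha\kappa$, so that $\epsilon<\alpha$ and $\epsilon\le1-\alpha/2$. Write
$v=-Q+W$ with $Q=\gamma x^{-\alpha}$. For $x\ge x_0$, where $x_0$ is fixed,
$|W|+x|W'|\le Cx^{-1-\alpha/2-\epsilon}$. Let $p:=\sqrt{Q+z}$, with $\Im p\ge0$, and define
$X$ by $Q(X)=2|z|$. Then $X^{-\epsilon}\asymp|z|^\kappa$. The substitution
\[
u=p^{-1/2}(Y_1+Y_2),\qquad u'=\ir p^{1/2}(Y_1-Y_2)+(p^{-1/2})'(Y_1+Y_2)
\]
turns \eqref{eq:half} into $Y'=(\ir p\sigma_3+w\cN)Y$, where
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\cN=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad
w=\frac{W-p^{1/2}(p^{-1/2})''}{2\ir p}.
\]
We write $p_0=\sqrt Q$ and $w_0$ for $p$ and $w$ at $z=0$.

\paragraph{Zero energy.}
We have $w_0=O(x^{-1-\epsilon})$. Volterra iteration from infinity gives a fundamental
matrix $P(x)\exp(\ir\sigma_3\int_0^xp_0)$ with $P=1+O(x^{-\epsilon})$. Its columns
correspond to $f$ and $\bar f$, and
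\[
\overline{P_{12}(x)}=P_{21}(x)
=\int_x^\infty\er^{2\ir\int_x^sp_0}\,w_0\,(P_{11}+P_{21})\,\dr s,\qquad
P_{11}'=O(x^{-1-\epsilon}).
\]
Integrate the term with $P_{11}$ by parts and apply Gronwall's inequality. This gives
$P_{21}=O(x^{-1+\alpha/2-\epsilon})$.

\paragraph{The interval $[x_0,X]$.}
Here $p-p_0=O(|z|x^{\alpha/2})$ and $w-w_0=O(|z|x^{\alpha-1-\epsilon})$. So
$\tilde Y:=P^{-1}Y$ satisfies $\tilde Y'=(\ir p\sigma_3+\mathcal R)\tilde Y$, with
\[
\mathcal R=P^{-1}\big(\ir(p-p_0)(\sigma_3P-P\sigma_3)+(w-w_0)\cN P\big)
=O(|z|x^{\alpha-1-\epsilon}).
\]
In particular $\int_{x_0}^X|\mathcal R|=O(|z|^\kappa)$. Suppose that, after normalisation,
the Jost solution has
\begin{equation}\label{eq:atX}
Y(X)=(1,\varrho)+O(|z|^\kappa),\qquad|\varrho|\le1 .
\end{equation}
The same then holds for $\tilde Y(X)$. Since $\Im p\ge0$, Volterra iteration to the left
shows that $\tilde Y(x_0)$ is proportional to
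$(1,\varrho\exp(2\ir\int_{x_0}^Xp))+O(|z|^\kappa)$. Replacing $z$ by $0$ on $[0,x_0]$
produces an error $O(|z|)$. Hence
\begin{equation}\label{eq:sfinal}
\sfs(z)=\varrho\exp\Big(2\ir\int_0^Xp\Big)+O(|z|^\kappa).
\end{equation}

\paragraph{The half-line $[X,\infty)$ for $\arg z\le\pi-\delta$.}
Here $|p|^2\asymp|z|$ and $\int_X^\infty|w|=O(|z|^\kappa)$. Volterra iteration from infinity
gives \eqref{eq:atX} with $\varrho=0$. This proves the first case of the lemma.

\paragraph{The half-line $[X,\infty)$ for $\arg z\ge\pi-\delta$.}
Let $Z$ be the real-analytic increasing function on $(0,\infty)$ with $Z(1)=0$ and
$ZZ'^2=1-\xi^{-\alpha}$. At infinity, $Z\sim(3\xi/2)^{2/3}$ in a sector. So for small
$\delta$ it is analytic in $\{|\xi|\ge2^{-1/\alpha},\ |\arg\xi|\le\delta/\alpha\}$. In this
set $\Im Z$ has the sign of $\Im\xi$, and $Z'\ne0$, $Z''/Z'=O(\xi^{-1})$,
$Z'''/Z'=O(\xi^{-2})$. Put
\[
\lambda:=-z,\qquad
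\zeta(x):=(\gamma^{1/\alpha}\lambda^{-\beta})^{2/3}\,Z\big(x(\lambda/\gamma)^{1/\alpha}\big),
\qquad\Xi:=\tfrac23\zeta^{3/2}.
\]
For $x\ge X$ we have $-\pi<\arg\zeta<\pi/3$ and $\Xi'=-\ir p$. Thus $\Re\Xi$ is
non-decreasing. By analytic continuation from $\lambda>0$,
\begin{equation}\label{eq:action}
\Xi(X)+\ir\int_0^Xp=\ir b\lambda^{-\beta}.
\end{equation}

The functions $y_1=\zeta'^{-1/2}\Ai(\zeta)$ and $y_2=\zeta'^{-1/2}\Ai(\er^{2\pi\ir/3}\zeta)$
solve $y''=(-p^2+W_1)y$, with $W_1=\zeta'^{1/2}(\zeta'^{-1/2})''=O(x^{-2})$. Their Wronskian
has modulus $1/2\pi$, and $|y_{1,2}|\le C|p|^{-1/2}\er^{\mp\Re\Xi}$. Since
$|p|^2\ge|Q-|z||$, scaling gives
\[
\int_X^\infty\frac{|W-W_1|}{|p|}\,\dr x=O(X^{-\epsilon}).
\]
By Volterra iteration, the Jost solution has at $X$, up to a factor, the Cauchy data of
$y_1+O(|z|^\kappa)\,\er^{-2\Xi(X)}y_2$.

At $x=X$ the argument of $\zeta$ is close to $-\pi$, $\Re\Xi\le0$, and
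$|\Xi|\asymp X|p|\asymp|z|^{-\beta}$. There
\[
\Ai(\zeta)=\frac{\er^{-\Xi}}{2\sqrt\pi\,\zeta^{1/4}}\big(1-\ir\er^{2\Xi}+O(\Xi^{-1})\big),
\quad
\Ai'(\zeta)=-\frac{\zeta^{1/4}\er^{-\Xi}}{2\sqrt\pi}\big(1+\ir\er^{2\Xi}+O(\Xi^{-1})\big),
\]
and $|y_2'|\le C|p|^{1/2}\er^{\Re\Xi}$. As $\kappa\le\beta$, this gives \eqref{eq:atX} with
$\varrho=-\ir\er^{2\Xi(X)}$. The second case of the lemma follows from \eqref{eq:sfinal} and
\eqref{eq:action}. \qed

\begin{thebibliography}{99}

\bibitem{b13} J. Behrndt, \emph{An open problem: accumulation of nonreal eigenvalues of
indefinite Sturm--Liouville operators}, Integral Equations Operator Theory \textbf{77}
(2013), 299--301.

\bibitem{bkt08} J. Behrndt, Q. Katatbeh, C. Trunk, \emph{Accumulation of complex eigenvalues
of indefinite Sturm--Liouville operators}, J. Phys. A \textbf{41} (2008), 244003.

\bibitem{bkt09} J. Behrndt, Q. Katatbeh, C. Trunk, \emph{Non-real eigenvalues of singular
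indefinite Sturm--Liouville operators}, Proc. Amer. Math. Soc. \textbf{137} (2009),
3797--3806.

\bibitem{bpt} J. Behrndt, F. Philipp, C. Trunk, \emph{Bounds on the non-real spectrum of
differential operators with indefinite weights}, Math. Ann. \textbf{357} (2013), 185--213.

\bibitem{bstt} J. Behrndt, P. Schmitz, G. Teschl, C. Trunk, \emph{Perturbation and spectral
theory for singular indefinite Sturm--Liouville operators}, arXiv:2308.00464.

\bibitem{ct} J. M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{dk} P. Deift, R. Killip, \emph{On the absolutely continuous spectrum of
one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys.
\textbf{203} (1999), 341--347.

\bibitem{ds} M. Dimassi, J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical
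Limit}, Cambridge University Press, 1999.

\bibitem{garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Springer, 2007.

\bibitem{kt} I. Karabash, C. Trunk, \emph{Spectral properties of singular Sturm--Liouville
operators with indefinite weight $\operatorname{sgn}x$}, Proc. Roy. Soc. Edinburgh Sect. A
\textbf{139} (2009), 483--503.

\bibitem{levitan} B. M. Levitan, \emph{Inverse Sturm--Liouville Problems}, VNU Science
Press, 1987.

\bibitem{ls} M. Levitin, M. Seri, \emph{Accumulation of complex eigenvalues of an indefinite
Sturm--Liouville operator with a shifted Coulomb potential}, Oper. Matrices \textbf{10}
(2016), 223--245; arXiv:1503.08615.

\bibitem{olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press,
1974.

\bibitem{still} F. H. Stillinger, \emph{Solution of a quantum mechanical eigenvalue problem
with long range potentials}, J. Math. Phys. \textbf{20} (1979), 1891--1895.

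\bibitem{teschl} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed.,
Amer. Math. Soc., 2014.

\bibitem{yafaev} D. R. Yafaev, \emph{The low energy scattering for slowly decreasing
potentials}, Comm. Math. Phys. \textbf{85} (1982), 177--196.

\end{thebibliography}

\end{document}
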